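\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hse}{\widehat{\mathrm{se}}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\T}{\top}
\allowdisplaybreaks

\title{\Large\bf Efficient and robust analyses of cluster-randomized experiments\\
with arbitrary cluster sizes and covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Su and Ding (2021) showed that regression on cluster totals is the most efficient of the
standard analyses of a cluster-randomized experiment. Their guarantee needs regular covariates
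of fixed dimension, and clusters no larger than a constant multiple of the average. We remove
these conditions for a cross-fitted version of that regression, with results that hold in
finite samples. The estimator is unbiased, and its variance exceeds that of the best linear
adjustment by at most a constant times a leverage-weighted sum of squared cluster totals. For
every design, this excess has the smallest order possible for an unbiased estimator. The
studentized estimator obeys a Berry--Esseen bound of optimal order, whatever the number and
leverage of the covariates. Given a bound on the cluster totals, widening the Wald interval by
a constant multiple of that bound guarantees its nominal coverage. Together with lower bounds
for all procedures, these results give necessary and sufficient conditions for inference that
is both valid and efficient. With $M$ clusters, bounded fourth moments and $p$ arbitrary
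covariates, the condition is that the cubed population shares of the $p$ largest clusters sum
to $o(M^{-2})$.
\end{abstract}

\section{Introduction}

When treatment is assigned to whole villages, schools or clinics, the units of randomization
are rarely of equal size. Su and Ding (2021) studied the usual regression analyses of such
experiments, taking the assignment as the only source of randomness. They found that the
regression of Lin (2013), applied to cluster totals and adjusted for cluster size, has the
smallest asymptotic variance among these analyses. They also found it fragile. Let $M$ be the
number of clusters and $\Omega$ the share of the population in the largest one. With bounded
fourth moments, their central limit theorems for individual-level regressions need
$\Omega=o(M^{-2/3})$, whereas their Theorem 4 for the efficient regression needs
$\Omega=O(M^{-1})$. Their adjusted regressions also need regular covariates of fixed dimension.
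They read this contrast as a trade-off between efficiency and robustness.

Later work on completely randomized experiments can be applied to cluster totals. Lei and Ding
(2021) and Chiang et al.\ (2023) allowed many covariates with small leverages. Lu, Yang and
Wang (2025), whose work is the closest to ours, proved asymptotic normality of a debiased
estimator for any number of covariates below the sample size. They assumed bounded outcome
variances and negligible outcomes and regression residuals. Lu, Shi, Liu and Ding (2025) and
Abadie et al.\ (2025) constructed exactly unbiased adjustments. Berry--Esseen bounds are known
for the finite-population Student statistic (Bloznelis, 1999) and for linear estimators (Shi
and Ding, 2026). Concentration inequalities give finite-sample intervals (Song, 2025; Sandoval
et al., 2026; Freidling, 2026). In the other direction, Chen, Kiesel and Woody (2026) showed
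that the Wald interval can undercover badly when a few units dominate.

We determine when the efficiency of the cluster-total regression is compatible with valid
inference. We give one estimator whose variance, distribution and confidence interval are
controlled in finite samples, with no condition on the cluster sizes or covariates. Two
quantities govern the bounds. The largest cluster total governs validity, and a
leverage-weighted sum of squared totals governs efficiency. Lower bounds show that neither can
be dispensed with. In the setting of Su and Ding (2021), the efficient variance is attainable
under $\Omega=o(M^{-2/3})$ with no assumption on the covariates beyond their fixed number, and
no procedure works uniformly under a weaker condition. The trade-off therefore belongs to least
squares and is not inherent in the problem. A change of estimator is necessary, as Example
\ref{ex} shows.

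The estimator combines known devices. We take the sample split from Lu, Shi, Liu and Ding
(2025), the prediction target from Wu and Gagnon-Bartsch (2018), the full-sample Gram matrix
from Lu, Yang and Wang (2025), and the leverage shrinkage from Forster and Warmuth (2002). The
normal approximation uses the exchangeable-pair argument of Shao and Zhang (2019) and Zhang
(2022), with a Hessian bound in the spirit of Chatterjee (2009). Intervals that are valid in
finite samples and efficient in large ones go back, for independent bounded observations, to
Romano and Wolf (2000).

Section \ref{sec:frame} defines the benchmark and the estimator. Section \ref{sec:upper} gives
the finite-sample guarantees and Section \ref{sec:lower} the lower bounds. Section
\ref{sec:unify} combines them, and Section \ref{sec:disc} lists what remains open. All proofs
are in the supplementary material.

We write $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix,
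$\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm, and $\Phi$ for the standard normal
distribution function. For $0<\alpha<1$, let $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

\section{Notation and framework}\label{sec:frame}

\subsection{Design, potential outcomes, and cluster totals}

Cluster $i\in\{1,\dots,M\}$ contains $n_i$ units and has covariates $c_i\in\mathbb R^p$, which
may include $n_i$ and totals of unit-level covariates. Put $N=\sum_i n_i$, $\omega_i=n_i/N$
and $\Omega=\max_i\omega_i$. Unit $j$ of cluster $i$ has fixed potential outcomes $Y_{ij}(1)$
and $Y_{ij}(0)$. A uniformly chosen set of $eM$ clusters is treated, and $Z_i$ is the treatment
indicator of cluster $i$.

\begin{assumption}\label{a1}
Each arm has at least two clusters, and $e_0\le e\le 1-e_0$ for some $e_0>0$.
\end{assumption}

Throughout, $C$ denotes a constant depending only on $e_0$, and $C_\alpha$ one depending only
on $e_0$ and $\alpha$. Their values may change between appearances. Define
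\[
y_i(z)=\frac1N\sum_{j=1}^{n_i}Y_{ij}(z),\qquad
\delta_i=y_i(1)-y_i(0),\qquad u_i=(1-e)y_i(1)+e\,y_i(0).
\]
We call $y_i(z)$ a cluster total and observe $y_i=y_i(Z_i)$. The estimand is the average
treatment effect $\tau=\sum_i\delta_i$.

\subsection{The benchmark: regression on cluster totals}

Let $H=(h_{ij})$ be the orthogonal projection of $\mathbb R^M$ onto the span of the intercept
and the covariates. The leverages $h_i=h_{ii}$ satisfy
\begin{equation}\label{eq:lev}
1/M\le h_i\le1,\qquad \sum_jh_{ij}^2=h_i,\qquad \sum_ih_i\le p+1 .
\end{equation}
Our benchmarks are
\[
\sigma_*^2=\frac{\|(I-H)u\|^2}{e(1-e)},\qquad s_*^2=\sigma_*^2+\|(I-H)\delta\|^2 .
\]
These are $V\{r_i(z)\}/M$ and $V_{\rm c}\{r_i(z)\}/M$ in Theorem 4 of Su and Ding (2021). The
first is the asymptotic variance of their adjusted cluster-total regression, and the second is
the target of its squared robust standard error. Least squares can miss both even when the
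cluster sizes are comparable.

\begin{example}\label{ex}
Let one cluster have size $2n$, with $n\ge2$, and split the others about evenly between sizes
$n$ and $n+1$. Take $c_i=n_i$. Let $Y_{ij}(1)=1$ in the clusters of size $n+1$, and let all
other potential outcomes be zero. With probability tending to $1-e$, the largest cluster is a
control and both other sizes occur among the treated. The treated totals then lie exactly on
the line $(n+1)(n_i-n)/N$. The regression estimate is $\tau+n(n+1)/N$ and its robust standard
error is zero. If $n=M$, the error tends to one, although the outcomes are binary and
$\Omega\le2/M$.
\end{example}

\subsection{A cross-fitted estimator and its standard error}

Draw $\lfloor eM/2\rfloor$ treated clusters and $\lfloor(1-e)M/2\rfloor$ control clusters at
random to form a fold $F_1$, and put the rest in $F_2$. Given the split, the folds are
independent completely randomized experiments. A subscript $F$ on $E$, $\var$ or $P$ denotes
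conditioning on the split. Let $F(i)$ be the fold containing $i$, with size $M_i$ and treated
proportion $e_i$. Put
\[
\kappa_i=\frac{M_i}{M_i-1},\qquad \lambda_i=\frac1{e_i(1-e_i)},\qquad w_i=\lambda_i(Z_i-e_i).
\]
Conditionally unbiased estimators of $u_i$ and $\delta_i$ are
\[
\hat u_i=\Big\{\frac{(1-e)Z_i}{e_i}+\frac{e(1-Z_i)}{1-e_i}\Big\}y_i,\qquad
\hat\delta_i=w_iy_i .
\]
We predict each cluster from the other fold, using the matrix
\[
A_{ij}=(1-h_i)\,h_{ij}\,\frac{M-1}{M_j}\,1\{j\notin F(i)\}.
\]

The predictions are then clipped at a level $t\in(0,\infty]$ chosen in advance. Fix once and
for all a smooth function $\chi:\mathbb R\to[0,1]$ that equals one on $[-2,2]$ and zero outside
$[-3,3]$. Let $\phi(v)=\int_0^v\chi(x/t)\,dx$, so that $t=\infty$ means no clipping. Applying
$\phi$ to each coordinate, set $\hat m=\phi(A\hat u)$ and $\hat d=\phi(A\hat\delta)$. The
estimator and its standard error are
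\begin{equation}\label{eq:est}
\hat\tau=\sum_iw_i(y_i-\hat m_i),\qquad
\hse^2=\sum_i\kappa_i\{w_i(y_i-\hat m_i)-\hat d_i\}^2+\sum_j\theta_j\hat u_j^2,
\end{equation}
where $\theta_j=\kappa_j\sum_i\kappa_i\lambda_iA_{ij}^2$. The last sum in \eqref{eq:est} covers
the covariance between the folds, which matters when the covariates are many. Write
$\sigma_F^2=\var_F(\hat\tau)$ and $s_F^2=E_F(\hse^2)$.

\section{Finite-sample theory for the cross-fitted estimator}\label{sec:upper}

\subsection{Bias, variance, and standard error}

\begin{assumption}\label{a2}
There are numbers $b_i$ with $|y_i(z)|\le b_i\le t$ for all $i$ and $z=0,1$.
\end{assumption}

The $b_i$ need not be known. When $t=\infty$, Assumption \ref{a2} restricts nothing. When
$|Y_{ij}(z)|\le1$, it holds with $b_i=\omega_i$ and $t=\Omega$. Define
\[
\rho^2=\sum_ih_ib_i^2 .
\]

\begin{theorem}\label{t1}
Under Assumptions \ref{a1} and \ref{a2}, $E_F(\hat\tau)=\tau$ and $\sigma_F\le s_F$ for every
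split. Moreover,
\[
\var(\hat\tau)\le\sigma_*^2+C\rho^2,\qquad E(\hse^2)\le s_*^2+C\rho^2 .
\]
\end{theorem}

Both benchmarks appear with coefficient one, and there is no cross term of order
$\sigma_*\rho$. By \eqref{eq:lev}, $\rho^2$ is at most the sum of the $p+1$ largest $b_i^2$,
however extreme the covariates are. In Example \ref{ex} the mean squared error of $\hat\tau$ is
$O(M^{-1})$. Averaging $\hat\tau$ over splits preserves unbiasedness and the variance bound.

\subsection{Normal approximation}

\begin{theorem}\label{t2}
Let Assumptions \ref{a1} and \ref{a2} hold with $t<\infty$. For every split with $\sigma_F>0$
and every real $x$,
\begin{align*}
\big|P_F(\hat\tau-\tau\le x\sigma_F)-\Phi(x)\big|&\le C\,t\,s_F/\sigma_F^2,\\
\big|P_F(\hat\tau-\tau\le x\,\hse)-\Phi(xs_F/\sigma_F)\big|&\le C(1+|x|)\,t\,s_F/\sigma_F^2 .
\end{align*}
\end{theorem}

Neither $p$ nor the leverages enter these bounds. When $s_F$ and $\sigma_F$ are comparable,
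the error has order $t/\sigma_F$, and this order cannot be improved. To see this, take equal
cluster sizes, no covariates and $e=1/2$, with $M$ divisible by four. Let both potential
outcomes be one in half of the clusters and zero in the rest. Then $t=1/M$ is allowed and
$\hat\tau$ lies on a lattice of span $4t$, so a typical split gives an atom of order
$t/\sigma_F$.

\subsection{Confidence intervals}

\begin{theorem}\label{t3}
Let Assumptions \ref{a1} and \ref{a2} hold with $t<\infty$, and let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] The Wald interval satisfies
$P(|\hat\tau-\tau|\le z_\alpha\hse)\ge1-\alpha-C_\alpha E\{\min(1,t/\hse)\}$.
\item[(ii)] There is a constant $K_\alpha$, depending only on $e_0$ and $\alpha$, such that
\[
P(|\hat\tau-\tau|\le z_\alpha\hse+K_\alpha t)\ge1-\alpha .
\]
This interval has expected length at most $2z_\alpha(s_*^2+C\rho^2)^{1/2}+2K_\alpha t$.
\end{enumerate}
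\end{theorem}

By part (i), the Wald interval is asymptotically valid whenever the observable ratio $t/\hse$
tends to zero in probability. Part (ii) holds for every $M$ and needs no lower bound on the
variance. Its interval is, to first order, no longer than the benchmark Wald interval as soon
as $\rho+t=o(s_*)$.

\subsection{Comparison}

Suppose $c_i$ consists of $n_i$ and the totals of the unit-level covariates. By Corollary 2 of
Su and Ding (2021), $\sigma_*^2$ is then no larger than the asymptotic variance of either of
their individual-level regressions. Theorem \ref{t1} thus matches the best of their estimators
up to $C\rho^2$, without their conditions on the cluster sizes or covariates.

In our notation, Lu, Yang and Wang (2025) assume that the centered totals have sum of squares
$O(M^{-1})$ and maximum $o(M^{-1/2})$. They also assume that the residuals $(I-H)y(z)$ have
maximum $o(M^{-1/2})$ and that the variance is nondegenerate. They reach $\sigma_*^2$
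asymptotically if, in addition, $p=o(M)$ and the $p$ largest squared centered totals sum to
$o(M^{-1})$. The sufficiency of such a condition on the $p$ largest totals is therefore due to
them. Their sum-of-squares condition can fail for binary outcomes once
$M\sum_i\omega_i^2\to\infty$. Their residual condition can fail because of one high-leverage
cluster, as in Example \ref{ex} with $n\approx M^{1/2}$. Theorems \ref{t1}--\ref{t3} need
neither condition, and they replace limits by finite-sample bounds.

\section{Lower bounds}\label{sec:lower}

Fix the cluster sizes, the covariates and a nonzero vector $b$ with nonnegative entries. Let
$\mathcal B(b)$ be the set of populations whose potential outcomes are constant within clusters
and satisfy $|y_i(z)|\le b_i$. Procedures may use $b$, the individual data and external
randomization. The regret of an estimator $\tilde\tau$ is
\[
\mathcal R(\tilde\tau)=\sup_{\mathcal B(b)}\{E(\tilde\tau-\tau)^2-\sigma_*^2\}.
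\]

\begin{theorem}\label{t4}
Under Assumption \ref{a1}, the following statements hold.
\begin{enumerate}
\item[(i)] If $\tilde\tau$ is unbiased on $\mathcal B(b)$, then
$\mathcal R(\tilde\tau)\ge\rho^2/\{e(1-e)\}$.
\item[(ii)] Every estimator has
$\mathcal R(\tilde\tau)\ge(1-e)\rho^2/e-C\|b\|_\infty\|b\|$.
\item[(iii)] If the covariates are the indicators of the clusters in a set $J$, then every
estimator has $\mathcal R(\tilde\tau)\ge\sum_{i\in J}b_i^2$.
\item[(iv)] If an interval has coverage at least $1-\alpha$ on $\mathcal B(b)$, then its
expected length is at least $(1/2-2\alpha)\|b\|_\infty$ at every population in $\mathcal B(b)$.
\end{enumerate}
\end{theorem}

By Theorem \ref{t1} and part (i), the minimax regret of unbiased estimation has exact order
$\rho^2$ for every design. By part (iii), the minimax regret over all estimators, for the worst
choice of $p\ge1$ covariates, has the exact order of the sum of the $p$ largest $b_i^2$. For
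$\alpha<1/4$, part (iv) shows that a term of order $t$ cannot be removed from the length in
Theorem \ref{t3}. It also shows that guaranteed coverage requires some bound on the outcomes.
Part (i) adapts the argument of Godambe and Joshi (1965), and part (iv) that of Bahadur and
Savage (1956).

\section{Unification and recommendation}\label{sec:unify}

Let $M\to\infty$ with $e_0$ and $\alpha<1/4$ fixed. We say that the benchmark is
\emph{attainable at scale $r_M$} over a class of populations if some estimator $\tilde\tau$ and
interval $\mathcal I$ satisfy, uniformly over the class,
\[
E(\tilde\tau-\tau)^2\le\sigma_*^2+o(r_M^2),\qquad
P(\tau\in\mathcal I)\ge1-\alpha-o(1),\qquad
E|\mathcal I|\le2z_\alpha s_*+o(r_M).
\]
For $2<q<\infty$, let $\mathcal P_q$ be the class with $N^{-1}\sum_{ij}|Y_{ij}(z)|^q\le1$ for
$z=0,1$. Let $\mathcal P_\infty$ be the class with $|Y_{ij}(z)|\le1$. Order the shares as
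$\omega_{(1)}\ge\dots\ge\omega_{(M)}$ and, for $1\le p\le M$, put
\[
\Lambda_q=\Big\{\sum_{k\le p}\omega_{(k)}^{2(q-1)/(q-2)}\Big\}^{(q-2)/q},\qquad
\Lambda_\infty=\sum_{k\le p}\omega_{(k)}^2 .
\]

\begin{corollary}\label{c1}
Let $2<q\le\infty$, and allow $p$ to depend on $M$. The benchmark is attainable at scale
$M^{-1/2}$ over $\mathcal P_q$ for every choice of $p$ covariates if and only if
$M\Lambda_q\to0$. For bounded $p$ this is equivalent to $\Omega^{1-1/q}=o(M^{-1/2})$, and the
latter condition is necessary whatever the covariates are.
\end{corollary}

For $q=4$ the condition reads
\[
\sum_{k\le p}\omega_{(k)}^3=o(M^{-2}).
\]
It becomes $\Omega=o(M^{-2/3})$ for fixed $p$, and $p=o(M)$ for equal cluster sizes. For
bounded outcomes we can also characterize each design separately. The natural scale is then
$\|\omega\|$, the order of the worst-case standard error without adjustment.

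\begin{corollary}\label{c2}
For any sequence of cluster sizes and covariates, the benchmark is attainable at scale
$\|\omega\|$ over $\mathcal P_\infty$ if and only if
\[
\Omega^2+\sum_ih_i\omega_i^2=o\Big(\sum_i\omega_i^2\Big).
\]
\end{corollary}

In both corollaries, $\hat\tau$ and the interval of Theorem \ref{t3}(ii) attain the benchmark,
with $t=\Omega^{1-1/q}$. For bounded outcomes we therefore recommend rescaling them to $[-1,1]$
and taking $t=\Omega$. The ratios $\Omega/\hse$ and $\sum_ih_i\omega_i^2/\hse^2$ then serve as
diagnostics for validity and efficiency, respectively.

Su and Ding (2021) assume only that the moments are $O(1)$, with no known constant. In that
case, and if $M\Lambda_q\to0$, take $t=(\Lambda_q/M)^{1/4}$ and replace $K_\alpha t$ by
$(t^2/M)^{1/4}$. Assumption \ref{a2} eventually holds, and the new margin eventually exceeds
$K_\alpha t$ while remaining $o(M^{-1/2})$. The benchmark is then attained by a procedure
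containing no unknown constant.

Theorems \ref{t1}--\ref{t4} involve the outcomes only through $y_i(z)$. They therefore also
cover the weighted estimands of Su and Ding (2021), on taking $y_i(z)$ to be the weight of
cluster $i$ times its mean potential outcome.

\section{Discussion}\label{sec:disc}

Several limitations remain. Our bounds are sharp in order only, and we have not computed a
numerical value of $K_\alpha$. For biased estimators and a given covariate matrix, Theorem
\ref{t4}(ii) settles Corollary \ref{c2} but not the exact order of the regret. The estimator is
not invariant to a shift of the outcomes, so any known baseline should be subtracted first. The
inferential results concern a single random split. Finally, $s_*$ is a conservative benchmark,
and we do not claim that $2z_\alpha s_*$ is the shortest possible length. The variance bounds
of Aronow et al.\ (2014) may allow shorter intervals.

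\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Abadie, A., Ghadiri, M., Jadbabaie, A. and JafariNodeh, M. (2025). Unbiased regression-adjusted
estimation of average treatment effects in randomized controlled trials. arXiv:2511.03236.

Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in
randomized experiments. \emph{Ann. Statist.} 42, 850--871.

Bahadur, R. R. and Savage, L. J. (1956). The nonexistence of certain statistical procedures in
nonparametric problems. \emph{Ann. Math. Statist.} 27, 1115--1122.

Bloznelis, M. (1999). A Berry--Esseen bound for finite population Student's statistic.
\emph{Ann. Probab.} 27, 2089--2108.

Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\emph{Probab. Theory Related Fields} 143, 1--40.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's
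Method}. Springer.

Chen, X., Kiesel, J. W. and Woody, J. R. (2026). Studentized inference in randomized
experiments when a few units dominate the outcome variation. arXiv:2611.03561.

Chiang, H. D., Matsushita, Y. and Otsu, T. (2023). Regression adjustment in completely
randomized experiments with many covariates. arXiv:2302.00469.

Diaconis, P. and Shahshahani, M. (1987). Time to reach stationarity in the Bernoulli--Laplace
diffusion model. \emph{SIAM J. Math. Anal.} 18, 208--218.

Forster, J. and Warmuth, M. K. (2002). Relative expected instantaneous loss bounds.
\emph{J. Comput. System Sci.} 64, 76--102.

Freidling, T. (2026). Randomization inference with concentration inequalities.
arXiv:2609.18586.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian
Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

Godambe, V. P. and Joshi, V. M. (1965). Admissibility and Bayes estimation in sampling finite
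populations, I. \emph{Ann. Math. Statist.} 36, 1707--1722.

Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a
diverging number of covariates. \emph{Biometrika} 108, 815--828.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data: reexamining
Freedman's critique. \emph{Ann. Appl. Stat.} 7, 295--318.

Lu, X., Shi, L., Liu, H. and Ding, P. (2025). Conditional cross-fitting for unbiased
machine-learning-assisted covariate adjustment in randomized experiments. arXiv:2508.15664.

Lu, X., Yang, F. and Wang, Y. (2025). Debiased regression adjustment in completely randomized
experiments with moderately high-dimensional covariates. \emph{Ann. Statist.} 53, 1535--1558.

Romano, J. P. and Wolf, M. (2000). Finite sample nonparametric inference and large sample
efficiency. \emph{Ann. Statist.} 28, 756--778.

Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On
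nonasymptotic confidence intervals for treatment effects in randomized experiments.
arXiv:2601.11744.

Shao, Q.-M. and Zhang, Z.-S. (2019). Berry--Esseen bounds of normal and nonnormal approximation
for unbounded exchangeable pairs. \emph{Ann. Probab.} 47, 61--108.

Shi, L. and Ding, P. (2026). Berry--Esseen bounds for design-based causal inference with
possibly diverging treatment levels and varying group sizes. \emph{Ann. Statist.} 54, 324--349.

Song, D. (2025). Design-based finite-sample analysis for regression adjustment.
arXiv:2511.15161.

Su, F. and Ding, P. (2021). Model-assisted analyses of cluster-randomized experiments.
\emph{J. R. Stat. Soc. B} 83, 994--1015. arXiv:2104.04647.

Wu, E. and Gagnon-Bartsch, J. A. (2018). The LOOP estimator: adjusting for covariates in
randomized experiments. \emph{Eval. Rev.} 42, 458--488.

Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics.
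\emph{Electron. J. Probab.} 27. arXiv:2104.03479.
\par}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\begin{center}\Large\bf Supplementary material\end{center}

Section \ref{A1} collects facts about the randomization. Section \ref{A2} proves Theorem
\ref{t1}, Section \ref{A3} proves Theorems \ref{t2} and \ref{t3}, and Section \ref{A4} proves
Theorem \ref{t4} and the corollaries.

\section{Two independent completely randomized experiments}\label{A1}

\subsection{Elementary facts}

Each fold receives between one third and two thirds of each arm. Hence $M_i\ge M/3$ and
$e_0/2\le e_i\le1-e_0/2$. Also $|e_i-e|\le C/M$ and $\kappa_i\le1+C/M$. Let $G$ be the diagonal
matrix with entries $1$ on $F_1$ and $-1$ on $F_2$. Deleting the within-fold entries of $H$
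gives $(H-GHG)/2$, which has norm at most one. Together with \eqref{eq:lev}, this gives
\begin{equation}\label{eq:A}
\|A\|\le3,\qquad \sum_iA_{ij}^2\le\theta_j\le Ch_j .
\end{equation}

We repeatedly use the variance formula for simple random sampling. If a fraction $\pi$ of
$m\ge2$ numbers $x_i$ is sampled, the sample total has variance
\begin{equation}\label{eq:srs}
\pi(1-\pi)\frac m{m-1}\sum_i(x_i-\bar x)^2\le\pi(1-\pi)\frac m{m-1}\sum_ix_i^2 .
\end{equation}

\subsection{A Poincar\'e inequality and a normal approximation lemma}

Fix the split. For $z\in\{0,1\}^M$, let $z^k$ be $z$ with coordinate $k$ flipped, and put
$\epsilon_k=2z_k-1$. For a map $G:\{0,1\}^M\to\mathbb R^d$, define
$\partial_kG(z)=\epsilon_k\{G(z)-G(z^k)\}$, which does not depend on $z_k$. Let $\partial G$ be
the matrix with columns $\partial_kG$.

For $k,l$ in the same fold, let $Z^{(kl)}$ be $Z$ with coordinates $k$ and $l$ exchanged. It
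has the same conditional law as $Z$. Write
\[
\Delta_{kl}G=G(Z)-G(Z^{(kl)}),\qquad
\sums=\sum_{f=1}^2\frac1{|F_f|}\sum_{k<l,\ k,l\in F_f}.
\]
We have $\Delta_{kl}G=0$ if $Z_k=Z_l$, and otherwise
\begin{equation}\label{eq:swap}
\Delta_{kl}G=(Z_k-Z_l)\{\partial_kG(Z)-\partial_lG(Z^k)\}.
\end{equation}

\begin{lemma}\label{l:poin}
Every real-valued $G$ satisfies
\begin{gather*}
\var_F(G)\le\frac12E_F\sums(\Delta_{kl}G)^2=E_F\sums(\Delta_{kl}G)_+^2,\\
\sums(\Delta_{kl}G)^2\le C\max_{z\in\{Z,Z^1,\dots,Z^M\}}\|\partial G(z)\|^2 .
\end{gather*}
\end{lemma}

\begin{proof}
On functions of a subset of given size in an $m$-element set, the operator
$m^{-1}\sum_{k<l}\Delta_{kl}$ has eigenvalues $j(m+1-j)/m$ with $0\le j\le m/2$, and only
constants have eigenvalue zero (Diaconis and Shahshahani, 1987). Its spectral gap is one. The
sum of two such operators on the product space also has gap one, which is the first
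inequality. The equality holds because $\Delta_{kl}G$ changes sign under the exchange. The last
inequality follows by squaring and summing \eqref{eq:swap}.
\end{proof}

The next lemma is the exchangeable-pair bound of Shao and Zhang (2019) and Zhang (2022) in our
setting. We include the proof.

\begin{lemma}\label{l:stein}
Let $D_{kl}$ and $D^*_{kl}$ be functions of $Z$ with $|D_{kl}|\le D_{kl}^*$. Suppose that
replacing $Z$ by $Z^{(kl)}$ changes the sign of $D_{kl}$ and preserves $D^*_{kl}$. Put
$S=\sums D_{kl}$. Then
\begin{equation}\label{eq:ibp}
E_F(SG)=\frac12E_F\sums D_{kl}\Delta_{kl}G
\end{equation}
for every real-valued $G$. For any function $U$ of $Z$ and any $\sigma>0$, the variable $W=S+U$
satisfies
\begin{align*}
\sup_x|P_F(W\le\sigma x)-\Phi(x)|\le{}&
\sigma^{-2}E_F\Big|\sigma^2-\frac12\sums D_{kl}\Delta_{kl}W\Big|\\
&+\sigma^{-2}E_F\Big|\sums D^*_{kl}\Delta_{kl}W\Big|+\sigma^{-1}E_F|U| .
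\end{align*}
\end{lemma}

\begin{proof}
Identity \eqref{eq:ibp} follows from the sign change. Rescale so that $\sigma=1$. Let $f$ be
the bounded solution of $f'(v)-vf(v)=1\{v\le x\}-\Phi(x)$. Then $|f|\le1$ and $|f'|\le1$, and
$vf(v)$ increases from $\Phi(x)-1$ to $\Phi(x)$ (Chen, Goldstein and Shao, 2011, Lemmas 2.2
and 2.3).

The function $g(v)=vf(v)+1\{v>x\}-\Phi(x)$ is increasing and bounded by one in absolute value.
It satisfies $|f'(v)-f'(v')|\le|g(v)-g(v')|$. Hence
\[
|\Delta_{kl}f(W)-f'(W)\Delta_{kl}W|\le\Delta_{kl}W\,\Delta_{kl}g(W).
\]
By \eqref{eq:ibp}, $E_F\{Sf(W)\}$ therefore differs from
$\frac12E_F\{f'(W)\sums D_{kl}\Delta_{kl}W\}$ by at most
\[
\frac12E_F\sums D^*_{kl}\,\Delta_{kl}W\,\Delta_{kl}g(W)
=E_F\Big\{g(W)\sums D^*_{kl}\Delta_{kl}W\Big\}.
\]
The last equality holds because $D^*_{kl}\Delta_{kl}W$ changes sign under the exchange.
Substitute these relations in $P_F(W\le x)-\Phi(x)=E_F\{f'(W)-Sf(W)-Uf(W)\}$.
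\end{proof}

\section{Bias, variance, and standard error}\label{A2}

Put $\ell=A\hat u$, $u_i^F=(1-e_i)y_i(1)+e_iy_i(0)$ and $a_i=u_i^F-\hat m_i$. Checking the two
values of $Z_i$ gives $w_iy_i=\delta_i+w_iu_i^F$. Thus
\begin{equation}\label{eq:S}
S:=\hat\tau-\tau=\sum_iw_ia_i,\qquad
\hse^2=\sum_i\kappa_i(w_ia_i+\delta_i-\hat d_i)^2+\sum_j\theta_j\hat u_j^2 .
\end{equation}
Given the split, $a_i$ and $\hat d_i$ depend only on the assignment outside $F(i)$, and
$\hat u_j$ is affine in $Z_j$. Let $\gamma_j$ be its slope. Then $|\gamma_j|\le Cb_j$ and
\begin{equation}\label{eq:gamma}
\gamma_j^2/\lambda_j=\var_F(\hat u_j)\le E_F(\hat u_j^2).
\end{equation}

\begin{lemma}\label{l:pred}
We have
\[
E\|u-A\hat u\|^2\le\|(I-H)u\|^2+C\rho^2,\qquad
E\|\delta-A\hat\delta\|^2\le\|(I-H)\delta\|^2+C\rho^2 .
\]
\end{lemma}

\begin{proof}
The two proofs are the same, so we treat $u$. Fix $i$ and condition only on whether $i$ lies in
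$F_1$ or in $F_2$. Any other cluster lies in the opposite fold with probability equal to the
size of that fold divided by $M-1$. Since $E_F(\hat u_j)=u_j$, the conditional mean of $\ell_i$
is $(1-h_i)g_i$, where $g_i=\sum_{j\ne i}h_{ij}u_j$.

The treated clusters of the opposite fold are a simple random sample of the other $M-1$
clusters, and so are its controls. Thus $\ell_i$ is a sum of two sample totals with terms
bounded by $C|h_{ij}|b_j$. By \eqref{eq:srs}, its conditional variance is at most
$C\sum_jh_{ij}^2b_j^2$. By \eqref{eq:lev}, these bounds sum over $i$ to $C\rho^2$.

For the squared bias, note that $\{(I-H)u\}_i=(1-h_i)u_i-g_i$ and
\[
\{u_i-(1-h_i)g_i\}^2-\{(1-h_i)u_i-g_i\}^2=h_i(2-h_i)(u_i^2-g_i^2)\le2h_iu_i^2 .
\]
Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We first work given the split. The weight $w_i$ has mean zero and variance $\lambda_i$, and it
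is independent of $(a_i,\hat d_i)$. By \eqref{eq:S}, $E_F(S)=0$ and
\begin{equation}\label{eq:sF}
s_F^2=\sum_i\kappa_i\lambda_iE_F(a_i^2)+\sum_i\kappa_iE_F(\delta_i-\hat d_i)^2
+\sum_j\theta_jE_F(\hat u_j^2).
\end{equation}
Let $S_f=\sum_{i\in F_f}w_ia_i$. Conditioning on the other fold and using \eqref{eq:srs} gives
$E_F(S_f^2)\le\sum_{i\in F_f}\kappa_i\lambda_iE_F(a_i^2)$.

To bound the covariance of $S_1$ and $S_2$, write $S_f=L_f-R_f$ with
\[
L_f=\sum_{i\in F_f}w_iE_F(a_i),\qquad R_f=\sum_{i\in F_f}w_i\{\hat m_i-E_F(\hat m_i)\}.
\]
The term $L_1$ depends only on the first fold, and $L_2$ and $R_2$ have mean zero given that
fold. The same holds with the folds exchanged. Hence $E_F(S_1S_2)=E_F(R_1R_2)$. Since $\phi$ is
$1$-Lipschitz, \eqref{eq:srs} and \eqref{eq:gamma} give
\[
2E_F(S_1S_2)\le E_F(R_1^2+R_2^2)\le\sum_i\kappa_i\lambda_i\var_F(\ell_i)
\le\sum_j\theta_jE_F(\hat u_j^2).
\]
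Therefore
\begin{equation}\label{eq:sigF}
\sigma_F^2\le\sum_i\kappa_i\lambda_iE_F(a_i^2)+\sum_j\theta_jE_F(\hat u_j^2)\le s_F^2 .
\end{equation}

We now average over the split. By \eqref{eq:A}, $\sum_j\theta_j\hat u_j^2\le C\rho^2$. Because
$\phi$ fixes $[-2t,2t]$ and is $1$-Lipschitz,
\[
|a_i|\le|u_i^F-\ell_i|\le|u_i-\ell_i|+Cb_i/M,\qquad
|\delta_i-\hat d_i|\le|\delta_i-(A\hat\delta)_i| .
\]
The first inequality yields
\[
\kappa_i\lambda_ia_i^2\le\frac{1+C/M}{e(1-e)}(u_i-\ell_i)^2+\frac{Cb_i^2}M .
\]
Apply Lemma \ref{l:pred}. The terms carrying a factor $1/M$ contribute at most $C\rho^2$,
because $\|b\|^2/M\le\rho^2$ by \eqref{eq:lev}. As $\var(\hat\tau)=E(\sigma_F^2)$, the two
bounds follow from \eqref{eq:sigF} and \eqref{eq:sF}.
\end{proof}

\section{Normal approximation and confidence intervals}\label{A3}

Throughout this section the split is fixed and $t<\infty$. We drop the subscript $F$ from $E$,
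$P$, $\var$, $\sigma$ and $s$. With the $e_i$ held fixed, the formulas for $w$, $\ell$, $a$,
$\hat d$, $S$ and $\hse$ define functions on all of $\{0,1\}^M$. We have $|\phi|\le3t$, and
$|\phi^{(k)}|\le Ct^{1-k}$ for $1\le k\le4$.

\subsection{Operator-norm bounds}

Write $\ell(z)=\ell(0)+Bz$, where $B=A\diag(\gamma)$. By \eqref{eq:A}, $\|B\|\le Ct$, so every
row and column of $B$ has norm at most $Ct$. Let $\eta_i$ be the norm of row $i$, and define
\[
\psi_i=(a_i^2+\eta_i^2)^{1/2},\qquad \xi_k=\partial_kS .
\]
The entries of $a$ and $\psi$ are at most $Ct$ in absolute value. Call a vector-valued map $G$
\emph{stable} if $\|\partial G(z)\|\le Ct$ for all $z$.

We use two observations. First, a matrix dominated entrywise in absolute value by a nonnegative
matrix has no larger operator norm. Second, let $G$ take values in $\mathbb R^M$ and let
$G'_i=\beta_i(z_i)G_i$ with $|\beta_i|\le C$. Then
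\begin{equation}\label{eq:mult}
\partial G'=\diag\{\beta_i(z_i)\}\,\partial G+\diag\big[\{\beta_i(1)-\beta_i(0)\}G_i(z^i)\big].
\end{equation}
So $G'$ is stable if $G$ is stable and has entries bounded by $Ct$.

\begin{lemma}\label{l:stable}
The maps $a$, $\psi$, $\hat d$ and $\xi$ are stable. Moreover, $|\partial_ka_i|$ and
$|\partial_k\psi_i|$ are at most $|B_{ik}|$.
\end{lemma}

\begin{proof}
Rows with $\eta_i=0$ are constant and can be ignored. Each of $a_i$ and $\psi_i$ has the form
$g_i(\ell_i)$ with $|g_i'|\le1$ and $|g_i''|\le C/\eta_i$. Here we use $1/t\le C/\eta_i$. This
gives the entrywise bounds, and Taylor's theorem gives
\[
|\partial_kg_i(\ell_i)-g_i'(\ell_i)B_{ik}|\le CB_{ik}^2/\eta_i .
\]
For any vector $x$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:schur}
\sum_i\Big(\sum_kB_{ik}^2x_k/\eta_i\Big)^2\le\sum_{i,k}B_{ik}^2x_k^2\le Ct^2\|x\|^2 .
\end{equation}
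Thus $a$ and $\psi$ are stable. The same argument applies to $\hat d$, because $\hat\delta_j$
is affine in $z_j$ with slope bounded by $Ct$. Inequality \eqref{eq:schur} also shows that the
matrix $B^{(2)}=(B_{ik}^2)$ has norm at most $Ct^2$.

It remains to treat $\xi$. Since $a_i$ does not depend on the coordinates in $F(i)$,
\begin{equation}\label{eq:xi}
\xi_k=\lambda_ka_k+\sum_{i\notin F(k)}w_i\,\partial_ka_i .
\end{equation}
We have $\partial_k\xi_k=0$, and for $m\ne k$,
\[
\partial_m\xi_k=\lambda_k\partial_ma_k+\lambda_m\partial_ka_m
-\sum_iw_i\,\partial_k\partial_m\phi(\ell_i).
\]
The first two terms define matrices with zero diagonal and norm at most $Ct$.

For the third term, let $\mathsf d_xg(v)=g(v+x)-g(v)$ and $\mathsf r_xg=\mathsf d_xg-xg'$, so
that $\|\mathsf r_xg\|_\infty\le x^2\|g''\|_\infty/2$. Put $X_{ik}=-\epsilon_kB_{ik}$. For
$k\ne m$, the sum over $i$ equals $\epsilon_k\epsilon_mQ_{km}$, where we define for all $k,m$
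\[
Q_{km}=\sum_iw_i\,\mathsf d_{X_{ik}}\mathsf d_{X_{im}}\phi(\ell_i).
\]
The identity
\[
\mathsf d_x\mathsf d_y\phi=xy\,\phi''+x\,\mathsf r_y\phi'+y\,\mathsf r_x\phi'
+\mathsf r_x\mathsf r_y\phi
\]
gives
\[
Q=X^\T\diag\{w_i\phi''(\ell_i)\}X+X^\T Q_1+Q_1^\T X+Q_2 .
\]
Here $Q_1$ is dominated entrywise by $Ct^{-2}B^{(2)}$, and $Q_2$ by
$Ct^{-3}(B^{(2)})^\T B^{(2)}$. Each of the four terms therefore has norm at most $Ct$. Deleting
the diagonal of $Q$ at most doubles its norm, and the signs $\epsilon_k\epsilon_m$ do not
change it. Hence $\xi$ is stable.
\end{proof}

\begin{lemma}\label{l:se}
We have $E\sums(\Delta_{kl}\hse)^2\le Ct^2$. Consequently $\var(\hse)\le Ct^2$,
$0\le s-E(\hse)\le Ct$ and $E(\hse-s)^2\le Ct^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, $\hse=\|G\|$ for the map $G$ with the $2M$ coordinates
$\kappa_i^{1/2}(w_ia_i+\delta_i-\hat d_i)$ and $\theta_j^{1/2}\hat u_j$. This map is stable by
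Lemma \ref{l:stable}, \eqref{eq:mult} and \eqref{eq:A}.

Fix $Z$ and a unit vector $v$ with $\langle v,G(Z)\rangle=\|G(Z)\|$. Holding $v$ fixed, we have
$\Delta_{kl}\hse\le\Delta_{kl}\langle v,G\rangle$. Also $\|\partial\langle v,G\rangle\|\le Ct$
everywhere. The second inequality of Lemma \ref{l:poin} gives
$\sums(\Delta_{kl}\hse)_+^2\le Ct^2$. The first line of that lemma then gives the first two
claims. The others follow from $s^2=\{E(\hse)\}^2+\var(\hse)$.
\end{proof}

\subsection{Proofs of Theorems \ref{t2} and \ref{t3}}

\begin{proof}[Proof of Theorem \ref{t2}]
If $t>s$, then $ts/\sigma^2\ge1$ and there is nothing to prove. Assume $t\le s$ and set
\[
\nu(z)=\|a(z)\|+\|\xi(z)\|+\|B\|_{\HS}+t .
\]
Stability gives $\nu(z^k)\le C\nu(z)$. By \eqref{eq:sF}, \eqref{eq:gamma} and \eqref{eq:A},
both $E\|a\|^2$ and $\|B\|_{\HS}^2$ are at most $Cs^2$. Conditioning on the assignment in
$F(k)$ and using \eqref{eq:srs}, the sum in \eqref{eq:xi} has second moment at most
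$C\sum_iB_{ik}^2$. Therefore
\begin{equation}\label{eq:nu}
E(\nu^2)\le Cs^2 .
\end{equation}

We first choose the exchangeable pair. For $k,l$ in the same fold, put
\[
D_{kl}=\lambda_k(Z_k-Z_l)(a_k-a_l),\qquad D^*_{kl}=\lambda_k(Z_k-Z_l)^2(\psi_k+\psi_l).
\]
The values $a_k,a_l,\psi_k,\psi_l$ depend only on the other fold, so Lemma \ref{l:stein}
applies. The weights sum to zero in each fold, so $\sums D_{kl}=S$. Also
$\sums(D^*_{kl})^2\le C\|\psi\|^2\le C\nu^2$. Define
\[
T_1=\frac12\sums D_{kl}\Delta_{kl}S,\qquad T_2=\sums D^*_{kl}\Delta_{kl}S .
\]
Then $E(T_1)=\sigma^2$ by \eqref{eq:ibp}, and $E(T_2)=0$ by symmetry. We claim that
\begin{equation}\label{eq:T}
E|T_j-E(T_j)|\le Cts\qquad(j=1,2).
\end{equation}

To prove the claim, note from \eqref{eq:swap} that $\Delta_{kl}S$ differs from
$(Z_k-Z_l)(\xi_k-\xi_l)$ by at most $|\partial_k\xi_l|$. Moreover,
\[
\sums(\partial_k\xi_l)^2\le CM^{-1}\|\partial\xi\|_{\HS}^2\le C\|\partial\xi\|^2\le Ct^2 .
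\]
By the Cauchy--Schwarz inequality, replacing $\Delta_{kl}S$ by $(Z_k-Z_l)(\xi_k-\xi_l)$ changes
$T_j$ by at most $Ct\nu$. The replacement turns $T_j$ into $\langle\zeta^{(j)},\xi\rangle$
evaluated at $Z$, where
\begin{align*}
\zeta^{(1)}_k&=\tfrac12\lambda_k\big[(z_k+e_k-2z_ke_k)a_k-z_k(\Pi a)_k
-(1-2z_k)\{\Pi(za)\}_k\big],\\
\zeta^{(2)}_k&=\lambda_k\big[(z_k-e_k)\psi_k+z_k(\Pi\psi)_k-\{\Pi(z\psi)\}_k\big].
\end{align*}
Here $\Pi$ replaces each coordinate by its fold average, and $za$ and $z\psi$ are coordinatewise
products. We have used $(\Pi Z)_k=e_k$.

Consider the following three properties of a map $\zeta$: it is stable, its entries are bounded
by $Ct$, and $\|\zeta\|+\|\partial\zeta\|_{\HS}\le C\nu$. By Lemma \ref{l:stable}, $a$ and
$\psi$ have them. They are preserved by addition and by $\Pi$. They are also preserved by
multiplying coordinate $i$ by a bounded function of $z_i$, in view of \eqref{eq:mult} and
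$|\zeta_i(z^i)|\le|\zeta_i(z)|+|\partial_i\zeta_i(z)|$. So $\zeta^{(1)}$ and $\zeta^{(2)}$ have
all three properties.

For either of these maps, the product rule
\[
\partial_m\langle\zeta,\xi\rangle=\langle\partial_m\zeta,\xi\rangle
+\langle\zeta,\partial_m\xi\rangle-\epsilon_m\langle\partial_m\zeta,\partial_m\xi\rangle
\]
and the stability of $\zeta$ and $\xi$ give
\[
\|\partial\langle\zeta,\xi\rangle\|\le Ct\big(\|\xi\|+\|\zeta\|+\|\partial\zeta\|_{\HS}\big)
\le Ct\nu .
\]
Lemma \ref{l:poin} and \eqref{eq:nu} now yield $\var\langle\zeta,\xi\rangle\le Ct^2s^2$. This
proves \eqref{eq:T}.

We finally studentize. Put $\bar s=E(\hse)$ and $U=-x(\hse-\bar s)$. Lemma \ref{l:se},
\eqref{eq:nu} and the Cauchy--Schwarz inequality give
\[
E|U|\le C|x|t,\qquad E\sums D^*_{kl}|\Delta_{kl}U|\le C|x|ts .
\]
Combining these with \eqref{eq:T}, Lemma \ref{l:stein} and $\sigma\le s$, we obtain
\begin{equation}\label{eq:BE}
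\sup_v\big|P\{S-x(\hse-\bar s)\le\sigma v\}-\Phi(v)\big|\le C(1+|x|)\,ts/\sigma^2 .
\end{equation}
Taking $x=0$ gives the first bound of the theorem. Taking $v=x\bar s/\sigma$ and using
$|\bar s-s|\le Ct$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
If $s=0$, then $S=0$, so assume $s>0$. We distinguish two cases.

Suppose first that $\sigma\le z_\alpha(\alpha/8)^{1/2}s$. Chebyshev's inequality and Lemma
\ref{l:se} give
\begin{equation}\label{eq:caseA}
P(|S|>z_\alpha\hse)\le P(|S|>z_\alpha s/2)+P(\hse<s/2)\le\alpha/2+Ct^2/s^2 .
\end{equation}
Otherwise $\sigma\le s\le C_\alpha\sigma$. Apply \eqref{eq:BE} with $x=\pm z_\alpha$, noting
that it holds trivially when $t>s$, and use $\bar s\ge\sigma-Ct$. This gives a constant $K'$,
depending only on $e_0$ and $\alpha$, such that for every $K\ge0$
\begin{equation}\label{eq:caseB}
P(|S|>z_\alpha\hse+Kt)\le2\big[1-\Phi\{z_\alpha+(K-K')t/\sigma\}\big]+K't/\sigma .
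\end{equation}

For part (i), take $K=0$. In both cases the conditional probability of missing $\tau$ is at
most $\alpha+C_\alpha\min(1,t/s)$. Markov's inequality gives $P(\hse\le2s)\ge3/4$, so
$\min(1,t/s)\le3E\{\min(1,t/\hse)\}$. Now average over the split.

For part (ii), put $K_0=K'+K'/\Phi'(z_\alpha+1)$. Choose $K_1$, depending only on $e_0$ and
$\alpha$, so large that $s>K_1t$ makes \eqref{eq:caseA} at most $\alpha$ in the first case and
gives $K_0t/\sigma\le1$ in the second. In the second case, the right side of \eqref{eq:caseB}
at $K=K_0$ is then at most
\[
\alpha-2\Phi'(z_\alpha+1)(K_0-K')t/\sigma+K't/\sigma\le\alpha .
\]
If instead $s\le K_1t$, Chebyshev's inequality gives $P(|S|>K_1\alpha^{-1/2}t)\le\alpha$. So
$K_\alpha=\max(K_0,K_1\alpha^{-1/2})$ works for every split. The bound on the expected length
follows from Theorem \ref{t1}.
\end{proof}

\section{Lower bounds and sharp conditions}\label{A4}

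\begin{proof}[Proof of Theorem \ref{t4}]
For parts (i)--(iii) we bound the supremum from below by an average over a prior on
$\mathcal B(b)$. We may assume that $\tilde\tau$ has finite risk.

(i) Let $w_i^\circ=(Z_i-e)/\{e(1-e)\}$ and $\tau^\circ=\sum_iw_i^\circ y_i$. The difference
$G=\tilde\tau-\tau^\circ$ has mean zero at every population, so
\[
e(1-e)E(Gw_i^\circ)=E(GZ_i)=-E\{G(1-Z_i)\}.
\]
The middle expression does not depend on $y_i(0)$, and the last does not depend on $y_i(1)$.
Since $\mathcal B(b)$ is a product set, $E(Gw_i^\circ)$ depends on neither.

Now draw $y_i(1)=y_i(0)=\pm b_i$ with independent fair signs, so that $\tau=0$. By the previous
paragraph, $G\tau^\circ$ has mean zero under the prior and the design together. The average
risk is thus at least the mean of $(\tau^\circ)^2$, which is $\|b\|^2/\{e(1-e)\}$. The average
of $\sigma_*^2$ is $\sum_i(1-h_i)b_i^2/\{e(1-e)\}$. Subtracting proves the claim.

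(ii) Put $\eta=\|b\|_\infty/(2\|b\|)\le1/2$ and $\Theta=\eta^{1/2}/\|b\|_\infty$. Draw
$\vartheta$ from the density $\Theta^{-1}\cos^2\{\pi\vartheta/(2\Theta)\}$ on
$[-\Theta,\Theta]$, which has Fisher information $J_0=\pi^2/\Theta^2$. Set $y_i(0)=0$. Given
$\vartheta$, draw $y_i(1)\in\{-b_i,b_i\}$ independently with means $\vartheta b_i^2$.

Condition on $Z$, and let $V_1$ and $V_0$ be the sums of $b_i^2$ over the treated and control
clusters. Given $\vartheta$ and the data, the unobserved part of $\tau$ has mean
$\vartheta V_0$ and variance at least $(1-\eta)V_0$. The data have Fisher information at most
$J_1=V_1/(1-\eta)$ about $\vartheta$. The van Trees inequality (Gill and Levit, 1995) states
that every estimator of $\vartheta V_0$ then has Bayes risk at least $V_0^2/(J_1+J_0)$.

Average over $Z$, using the joint convexity of $x^2/y$. The Bayes risk for $\tau$ is at least
\[
(1-\eta)(1-e)\|b\|^2+\frac{(1-e)^2\|b\|^4}{e\|b\|^2/(1-\eta)+J_0}
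\ge(1-\eta)\frac{1-e}e\|b\|^2-CJ_0 .
\]
On the other hand, $\sigma_*^2=\{(1-e)/e\}\|(I-H)y(1)\|^2$, and its average is at most
\[
\frac{1-e}e\big(\|b\|^2-\rho^2+\eta\|b\|^2\big).
\]
Both $\eta\|b\|^2$ and $J_0$ are at most $C\|b\|_\infty\|b\|$, which proves the claim.

(iii) For $i\in J$, draw all the $y_i(z)=\pm b_i$ with independent fair signs, and set the
other totals to zero. Then $Hu=u$, so $\sigma_*=0$. One total in each cluster of $J$ is
unobserved, so the posterior variance of $\tau$ is $\sum_{i\in J}b_i^2$.

(iv) Choose $i$ with $b_i=\|b\|_\infty$ and an arm $z$ with $P(Z_i\ne z)\ge1/2$. Given a
population, move $y_i(z)$ to the farther endpoint of $[-b_i,b_i]$. The estimand changes by at
least $b_i$, and the data are unchanged when $Z_i\ne z$. Under the original population, the
interval therefore contains both estimands with probability at least $1/2-2\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
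We treat $q<\infty$; the case $q=\infty$ follows with the usual reading of the exponents. On
$\mathcal P_q$, Jensen's inequality gives $\sum_i\omega_i^{1-q}|y_i(z)|^q\le1$. Assumption
\ref{a2} therefore holds with $b_i=\max_z|y_i(z)|$ and $t=\Omega^{1-1/q}\le\Lambda_q^{1/2}$. By
H\"older's inequality and \eqref{eq:lev},
\[
\sum_ih_iy_i(z)^2\le\Big\{\sum_ih_i\,\omega_i^{2(q-1)/(q-2)}\Big\}^{(q-2)/q}\le2\Lambda_q .
\]
Hence $\rho^2\le4\Lambda_q$, and Theorems \ref{t1} and \ref{t3} give sufficiency.

For necessity, let $J$ index the $p$ largest clusters and take their indicators as covariates.
Put $b_i=\omega_i^{(q-1)/(q-2)}\Lambda_q^{-1/(q-2)}$ for $i\in J$, and $b_i=0$ otherwise. Then
$\sum_i\omega_i^{1-q}b_i^q=1$, so $\mathcal B(b)\subset\mathcal P_q$. Also
$\|b\|^2=\Lambda_q$. Theorem \ref{t4}(iii) forces $M\Lambda_q\to0$.

The statement for bounded $p$ follows from $\Omega^{2-2/q}\le\Lambda_q\le p\,\Omega^{2-2/q}$.
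Finally, for arbitrary covariates, take $b_i=\Omega^{1-1/q}$ for one largest cluster and
$b_i=0$ otherwise. Again $\mathcal B(b)\subset\mathcal P_q$. Theorem \ref{t4}(iv) at the zero
population, where $s_*=0$, forces $\Omega^{1-1/q}=o(M^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Theorems \ref{t1} and \ref{t3}, with $b=\omega$ and $t=\Omega$, give sufficiency. Conversely,
$\mathcal B(\omega)\subset\mathcal P_\infty$. Theorem \ref{t4}(iv) at the zero population
forces $\Omega=o(\|\omega\|)$. Theorem \ref{t4}(ii) then gives
\[
\sum_ih_i\omega_i^2\le o(\|\omega\|^2)+C\,\Omega\|\omega\|=o(\|\omega\|^2).\qedhere
\]
\end{proof}

\end{document}
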